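\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\def \Z{\mathbb Z}
\def \R{\mathbb R}
\def \C{\mathbb C}
\def \T{\mathbb T}
\def \P{\mathbb P}
\def \E{\mathbb E}
\def \O{\mathcal O}
\def \pa{\partial}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title[A short proof of the LDP for beating NLS]{A short proof of the resonant large deviations principle for the beating NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Grande's large deviations principle for the sup-norm of the solution to the beating NLS equation with Gaussian initial data on two Fourier modes. Conservation of mass and energy replaces the Birkhoff normal form, and the measure of one small ball replaces the analysis of an implicit equation. The same proof reaches longer times and identifies the rate in the transient regime.
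\end{abstract}

\maketitle

\section{Introduction}

A random wave field can develop an unusually high peak because the phases of its Fourier modes line up, or because the nonlinearity redistributes energy among those modes. Large deviations theory offers a way to compare these two mechanisms: each initial datum has a Gaussian cost, and one looks for the cheapest datum that produces a peak of a prescribed height \cite{DGV}.

Grande \cite{Grande} carried out this comparison for the beating NLS equation. He showed that, when the two excited modes have different variances, their exchange of energy makes extreme waves exponentially more likely than they are at time zero. The purpose of this paper is to derive his theorem directly from the two conservation laws of the equation.

\subsection{Statement of results}

The Cauchy problem in question is
\begin{equation}\label{eq:beating}
\begin{cases}
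i \pa_t u + \pa_x^2 u = 2 \cos (2x)\, |u|^2 u, \quad x\in\T=\R/2\pi\Z,\\
u(0,x)= \varepsilon\, ( \alpha\, e^{ix} + \beta\, e^{-ix}),
\end{cases}
\end{equation}
where $\alpha,\beta$ are independent, centered, circularly symmetric complex Gaussian variables. We write $\sigma_\alpha^2=\E|\alpha|^2$ and $\sigma_\beta^2=\E|\beta|^2$, and assume that $\sigma_\alpha\geq\sigma_\beta\geq 0$ and $\sigma_\alpha>0$.

The only fact about \eqref{eq:beating} that we quote is its classical well-posedness, see \cite[Section~1]{beating} and \cite[Chapter~5]{Bourgain}. For $s\geq 1$, each datum in $H^s(\T)$ gives rise to a unique solution in $C(\R;H^s(\T))$, which depends continuously on the datum and conserves
\begin{equation}\label{eq:conserved}
M=\int_\T |u|^2\,dx,\qquad H=\int_\T |\pa_x u|^2\,dx+\int_\T\cos(2x)\,|u|^4\,dx .
\end{equation}
Throughout, $dx$ is normalized so that $\T$ has measure one.

\begin{thm}\label{thm:main}
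Let $z_0>0$ and $\delta\in(0,1)$, let $u_\varepsilon$ solve \eqref{eq:beating}, and let $t=t(\varepsilon)\geq 0$. Then
\begin{multline}\label{eq:main}
\lim_{\varepsilon\to 0^+}\varepsilon^{2\delta}\log\P\Big(\sup_{x\in\T}|u_\varepsilon(t,x)|\geq z_0\,\varepsilon^{1-\delta}\Big)\\
=\begin{cases}
-\dfrac{z_0^2}{\sigma_\alpha^2+\sigma_\beta^2} & \text{if}\quad t\ll\varepsilon^{-2(1-\delta)},\\[3ex]
-\dfrac{z_0^2}{2\sigma_\alpha^2} & \text{if}\quad \varepsilon^{-2(1-\delta)}\ll t\ll\varepsilon^{-3(1-\delta)}.
\end{cases}
\end{multline}
\end{thm}

\begin{rk}
Taking $t=c\,\varepsilon^{-\gamma}$ gives \cite[Theorem~1.1]{Grande}, with the restriction $\gamma<\frac52(1-\delta)$ relaxed to $\gamma<3(1-\delta)$. The case of equal variances needs no separate argument.
\end{rk}

\begin{rk}
For the transient times $t=\tau\varepsilon^{-2(1-\delta)}$, with $\tau>0$ fixed, the existence of the limit in \eqref{eq:main} was left open in \cite[Remark~1.2]{Grande}. Our argument also settles this case, see Proposition~\ref{thm:transient}.
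\end{rk}

\subsection{Some background literature}

Gr\'ebert and Villegas-Blas \cite{beating} introduced equation \eqref{eq:beating} and used a Birkhoff normal form to show that the modes $\pm1$ exchange energy periodically. The proof in \cite{Grande}, which is the only earlier proof of the large deviations principle known to us, starts from this normal form and controls the remaining modes by bootstrap arguments. Its lower bound for long times then rests on the equation
\begin{equation}\label{eq:implicit}
y\,\big(|\cos(2\tau y^2)|+|\sin(2\tau y^2)|\big)=z_0 .
\end{equation}
The solution branches $y(\tau)$ are followed through their births and collisions, and the gaps between them are estimated by a fixed point argument. We keep two ideas from \cite{Grande}: the mass gives the sharp upper bound for long times, and this bound is approached by data concentrated on the mode of larger variance. We use neither the normal form nor equation \eqref{eq:implicit}.

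Large deviations principles in which the initial Gaussian rate persists are known for the cubic NLS equation \cite{GGKS,LiangWang}, for gravity water waves \cite{BGMS} and for the KdV equation \cite{KdV}. For quasi-periodic data, both persistence and breakdown of this rate are studied in \cite{XuLi}. Bounding a probability from below by that of a neighborhood of one good point is a standard device \cite{DZ}, and shrinking neighborhoods are used in this way in \cite{KdV,BGMS,XuLi}.

Using the conserved quantities as a Lyapunov function is also classical. The closest precedent we know is the work of Bambusi and Sacchetti \cite{BS} on NLS equations with a double-well potential, where solutions stay near the span of the two lowest eigenfunctions for all times.

\subsection{Strategy of proof}

There are two steps.

\subsubsection{Approximation of the dynamics}
By symmetry, only odd Fourier modes are ever excited, and among these the modes $\pm1$ have the least kinetic energy. The conserved quantity $H-M$ therefore keeps all other modes small for all times. Up to a common phase and a small error, the modes $\pm1$ then solve a \emph{linear} system with constant coefficients.

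\subsubsection{The highest wave at a given cost}
We do not describe the set of data that reach the height $z_0$. We fix the Gaussian cost instead, and maximize the height. The limit of this maximum takes a few lines to compute, and it determines the rate, because a ball of polynomially small radius around a maximizer already has enough probability.

\subsection{Outline}
The first step is carried out in Section~\ref{sec:dynamics} and the second in Section~\ref{sec:LDP}.

\subsection{Notation}
The Fourier coefficients of $u$ are $u_k=\int_\T u\,e^{-ikx}\,dx$. For $\zeta=(a,b)\in\C^2$, we denote by $|\zeta|$ the Euclidean norm and set $\norm{\zeta}_{\ell^1}=|a|+|b|$. Choosing $x$ so that the two phases agree, we see that
\begin{equation}\label{eq:norms}
\sup_{x\in\T}|ae^{ix}+be^{-ix}|=\norm{\zeta}_{\ell^1}\leq\sqrt2\,|\zeta| .
\end{equation}
We write $f=\O(g)$ if $|f|\leq Cg$, and $f\ll g$ or $f=o(g)$ if $f/g\to0$ as $\varepsilon\to0^+$. Implicit constants are never random and never depend on $t$ or $\varepsilon$.

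\section{Conservation laws and approximate dynamics}\label{sec:dynamics}

This section is deterministic, and its constants are absolute. Let $u$ solve the equation in \eqref{eq:beating} with
\[
u(0,x)=ae^{ix}+be^{-ix},\qquad \zeta=(a,b)\in\C^2,\qquad M=|\zeta|^2\leq \tfrac12 .
\]
We split $u=v+w$, where $v=u_1e^{ix}+u_{-1}e^{-ix}$. By \eqref{eq:norms} and conservation of mass, $\norm{v(t)}_{L^\infty}^2\leq 2M$ for all $t$.

\begin{lem}\label{thm:confinement}
For all $t\in\R$, we have $\norm{w(t)}_{L^\infty}\leq\sqrt6\,M$.
\end{lem}

\begin{proof}
The function $-u(t,x+\pi)$ solves the same Cauchy problem as $u$. By uniqueness, $u_k(t)=0$ for every even $k$, and in particular for $k=0$. The sum of $(k^2-1)^{-1}$ over odd $k\neq\pm1$ is $2\sum_{j\geq1}\frac{1}{4j(j+1)}=\frac12$. The Cauchy--Schwarz inequality and the conservation of $H-M$ therefore give
\[
\begin{split}
2\norm{w(t)}_{L^\infty}^2&\leq\sum_{k\ \mathrm{odd}}(k^2-1)\,|u_k(t)|^2
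=\int_\T\cos(2x)\,\big(|u(0,x)|^4-|u(t,x)|^4\big)\,dx\\
&\leq M\big(\norm{u(0)}_{L^\infty}^2+\norm{u(t)}_{L^\infty}^2\big)
\leq M\big(2M+4M+2\norm{w(t)}_{L^\infty}^2\big).
\end{split}
\]
Since $2M\leq1$, absorbing the last term leaves $\norm{w(t)}_{L^\infty}^2\leq 6M^2$.
\end{proof}

To describe the modes $\pm1$, we set
\begin{equation}\label{eq:Phi}
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
R(\theta)=e^{-i\theta S}=\begin{pmatrix}\cos\theta&-i\sin\theta\\-i\sin\theta&\cos\theta\end{pmatrix},\qquad
\Phi_t(\zeta)=R(t|\zeta|^2)\,\zeta .
\end{equation}
The matrices $R(\theta)$ are unitary, and $\norm{R(\theta)-R(\theta')}\leq|\theta-\theta'|$ in operator norm.

\begin{prop}\label{thm:approximation}
For all $t\geq0$,
\begin{equation}\label{eq:sup}
\norm{u(t)}_{L^\infty}=\norm{\Phi_t(\zeta)}_{\ell^1}+\O(M+M^2t).
\end{equation}
\end{prop}

\begin{proof}
Let $J=|u_1|^2+|u_{-1}|^2$ and $K=2\,\mathrm{Re}(u_1\overline{u_{-1}})$. Multiplying
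\[
\begin{split}
|v|^2&=J+u_1\overline{u_{-1}}\,e^{2ix}+\overline{u_1}\,u_{-1}\,e^{-2ix},\\
2\cos(2x)\,v&=u_1e^{3ix}+u_{-1}e^{ix}+u_1e^{-ix}+u_{-1}e^{-3ix},
\end{split}
\]
we find that the coefficient of $e^{\pm ix}$ in $2\cos(2x)|v|^2v$ is $Ku_{\pm1}+Ju_{\mp1}$. Since $v=\O(M^{1/2})$ and, by Lemma~\ref{thm:confinement}, $w=\O(M)$, we also have
\[
|u|^2u=|v|^2v+\O(M^2),\qquad J=M-\int_\T|w|^2\,dx=M+\O(M^2).
\]
Hence the vector $U=(u_1,u_{-1})$ satisfies
\[
i\,\pa_tU=(1+K)\,U+MSU+\O(M^2),\qquad U(0)=\zeta .
\]
The function $\varphi(t)=\int_0^t(1+K(s))\,ds$ is real, so the integrating factor $e^{i\varphi(t)}R(-Mt)$ is unitary, and $\pa_t\big[e^{i\varphi(t)}R(-Mt)\,U(t)\big]=\O(M^2)$. Integrating in time, we obtain
\[
U(t)=e^{-i\varphi(t)}\,\Phi_t(\zeta)+\O(M^2t).
\]
The phase $e^{-i\varphi(t)}$ does not affect the $\ell^1$-norm. Finally, $\norm{u(t)}_{L^\infty}=\norm{U(t)}_{\ell^1}+\O(M)$ by \eqref{eq:norms} and Lemma~\ref{thm:confinement}.
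\end{proof}

\begin{rk}
The main term of \eqref{eq:sup} differs from that of \cite[(1.9)]{Grande} in two respects, neither of which changes the rates. First, the angle $\theta$ is $Mt$ rather than $2Mt$, in agreement with \cite{beating}. Second, we retain the last term in
\[
|a\cos\theta-ib\sin\theta|^2=|a|^2\cos^2\theta+|b|^2\sin^2\theta-\mathrm{Im}(a\overline b)\sin2\theta
\]
and its counterpart for the other mode.
\end{rk}

\section{Large deviations principle}\label{sec:LDP}

We rescale amplitude and time by setting
\[
\eta=\varepsilon^{1-\delta},\qquad \tau=\eta^2t,\qquad Z=\eta^{-1}\norm{u_\varepsilon(t)}_{L^\infty}.
\]
The event in \eqref{eq:main} is then $\{Z\geq z_0\}$. Throughout this section $0\leq t\ll\varepsilon^{-3(1-\delta)}$, so that $\eta(1+\tau)\to0$.

We may write $\varepsilon(\alpha,\beta)=\eta DX$, where $D=\mathrm{diag}(\sigma_\alpha,\sigma_\beta)$ and the random vector $X$ has density
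\begin{equation}\label{eq:density}
\pi^{-2}\varepsilon^{-4\delta}\exp\big(-\varepsilon^{-2\delta}|\xi|^2\big),\qquad \xi\in\C^2 .
\end{equation}
The approximate height produced by $\xi$, and the greatest such height at cost at most $\rho^2$, are
\[
G_\tau(\xi)=\norm{\Phi_\tau(D\xi)}_{\ell^1},\qquad m_\tau(\rho)=\max_{|\xi|\leq\rho}G_\tau(\xi).
\]

\begin{lem}\label{thm:reduction}
Suppose that $m_{\tau(\varepsilon)}(\rho)\to m(\rho)$ as $\varepsilon\to0^+$ for every $\rho>0$, where $m$ is strictly increasing and $m(\rho_0)=z_0$ for some $\rho_0>0$. Then
\[
\lim_{\varepsilon\to0^+}\varepsilon^{2\delta}\log\P(Z\geq z_0)=-\rho_0^2 .
\]
\end{lem}

\begin{proof}
Let $B=\{|\xi|\leq\rho_0+2\}$. Since $\Phi_t(\eta\zeta)=\eta\,\Phi_\tau(\zeta)$, Proposition~\ref{thm:approximation} with $M=\eta^2|DX|^2$ shows that, for small $\varepsilon$,
\begin{equation}\label{eq:Z}
Z=G_\tau(X)+\O\big(\eta(1+\tau)\big)=G_\tau(X)+o(1)\qquad\text{uniformly for } X\in B .
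\end{equation}
Moreover, $G_\tau$ is Lipschitz on $B$ with constant $\O(1+\tau)$, because \eqref{eq:Phi} gives
\[
|\Phi_\tau(\zeta)-\Phi_\tau(\zeta')|\leq|\zeta-\zeta'|+\tau\,\big||\zeta|^2-|\zeta'|^2\big|\,|\zeta'| .
\]

{\bf Upper bound.} Fix $0<\rho<\rho_0$. If $|X|\leq\rho$ and $\varepsilon$ is small, then $Z\leq m(\rho)+o(1)<z_0$ by \eqref{eq:Z}. As $\varepsilon^{-2\delta}|X|^2$ is a sum of two independent exponential variables of mean one,
\[
\P(Z\geq z_0)\leq\P(|X|>\rho)=\big(1+\varepsilon^{-2\delta}\rho^2\big)\exp\big(-\varepsilon^{-2\delta}\rho^2\big).
\]
Thus $\limsup\varepsilon^{2\delta}\log\P(Z\geq z_0)\leq-\rho^2$, and we let $\rho\uparrow\rho_0$.

{\bf Lower bound.} Fix $\rho_0<\rho<\rho_0+1$, and let $\xi_\varepsilon$ maximize $G_\tau$ on $\{|\xi|\leq\rho\}$. If $|X-\xi_\varepsilon|\leq\eta$ and $\varepsilon$ is small, then $X\in B$, so \eqref{eq:Z} and the Lipschitz bound give
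\[
Z=G_\tau(\xi_\varepsilon)+\O\big(\eta(1+\tau)\big)=m(\rho)+o(1)>z_0 .
\]
A ball of radius $\eta$ in $\C^2$ has volume $\pi^2\eta^4/2$. By \eqref{eq:density},
\[
\P(Z\geq z_0)\geq\P(|X-\xi_\varepsilon|\leq\eta)\geq\tfrac12\,\eta^4\varepsilon^{-4\delta}\exp\big(-\varepsilon^{-2\delta}(\rho+\eta)^2\big).
\]
Since $\varepsilon^{2\delta}\log\varepsilon\to0$, we obtain $\liminf\varepsilon^{2\delta}\log\P(Z\geq z_0)\geq-\rho^2$, and we let $\rho\downarrow\rho_0$.
\end{proof}

\subsection{Sub-resonant and super-resonant timescales}

It remains to find the limit of $m_\tau(\rho)$ as $\tau\to0$ and as $\tau\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf The case $\tau\to0$.} By \eqref{eq:Phi}, $|\Phi_\tau(\zeta)-\zeta|\leq\tau|\zeta|^3$. Therefore
\[
m_\tau(\rho)\longrightarrow\max_{|\xi|\leq\rho}\big(\sigma_\alpha|\xi_1|+\sigma_\beta|\xi_2|\big)=\rho\,\sqrt{\sigma_\alpha^2+\sigma_\beta^2},
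\]
and Lemma~\ref{thm:reduction} applies with $\rho_0^2=z_0^2/(\sigma_\alpha^2+\sigma_\beta^2)$.

{\bf The case $\tau\to\infty$.} Since $\Phi_\tau$ preserves the Euclidean norm and $|D\xi|\leq\sigma_\alpha|\xi|$, inequality \eqref{eq:norms} gives $m_\tau(\rho)\leq\sqrt2\,\sigma_\alpha\rho$. Conversely, for large $\tau$ we can choose $r>0$ such that
\[
\tau r^2\in\frac\pi4+\frac\pi2\,\Z,\qquad \sigma_\alpha^2\rho^2-\frac{\pi}{2\tau}\leq r^2\leq\sigma_\alpha^2\rho^2 .
\]
The point $\xi=(r/\sigma_\alpha,0)$ satisfies $|\xi|\leq\rho$, whence
\[
m_\tau(\rho)\geq G_\tau(\xi)=r\,\big(|\cos(\tau r^2)|+|\sin(\tau r^2)|\big)=\sqrt2\,r .
\]
It follows that $m_\tau(\rho)\to\sqrt2\,\sigma_\alpha\rho$, and Lemma~\ref{thm:reduction} applies with $\rho_0^2=z_0^2/(2\sigma_\alpha^2)$.
\end{proof}

\subsection{Resonant timescales}

We close with the regime between the two cases of Theorem~\ref{thm:main}.

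\begin{prop}\label{thm:transient}
Let $z_0>0$, $\delta\in(0,1)$ and $\sigma_\beta>0$, and let $t=\tau\varepsilon^{-2(1-\delta)}$ with $\tau>0$ fixed. Then the limit in \eqref{eq:main} exists and equals
\[
-\min\left\{\frac{|a|^2}{\sigma_\alpha^2}+\frac{|b|^2}{\sigma_\beta^2}\ \Big|\ (a,b)\in\C^2,\ \norm{\Phi_\tau(a,b)}_{\ell^1}\geq z_0\right\}.
\]
\end{prop}

\begin{proof}
The map $\Phi_\tau\circ D$ is a homeomorphism of $\C^2$, with inverse $D^{-1}\circ\Phi_{-\tau}$. A norm has no local maximum, so $G_\tau$ has none either. Hence $m_\tau$ is strictly increasing: if $m_\tau(\rho)=m_\tau(\rho')$ with $\rho<\rho'$, then a maximizer on the smaller ball would be a local maximum.

The function $m_\tau(\rho)=\max_{|\xi|\leq1}G_\tau(\rho\xi)$ is also continuous, with $m_\tau(0)=0$ and $m_\tau(\rho)\geq G_\tau(\rho,0)\geq\sigma_\alpha\rho$. So $m_\tau(\rho_0)=z_0$ for exactly one $\rho_0>0$, namely $\rho_0=\min\{|\xi| : G_\tau(\xi)\geq z_0\}$. We conclude by Lemma~\ref{thm:reduction} with $m=m_\tau$, writing $(a,b)=D\xi$.
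\end{proof}

\end{document}
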